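\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}
\theoremstyle{definition}
\newtheorem{ex}[equation]{Example}
\newtheorem{rem}[equation]{Remark}
\newtheorem{dfn}[equation]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Qlb}{\overline{\mathbb Q}_\ell}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\bff}{\mathbf f}
\newcommand{\bB}{\mathbf B}
\newcommand{\Fl}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
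\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Eu}{\operatorname{Eu}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\gdim}{\operatorname{gdim}}
\newcommand{\len}{\operatorname{len}}

\begin{document}

\title[Quiver Hecke algebras with non-standard parameters]
{Geometric models for quiver Hecke algebras with non-standard parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quiver Hecke algebra of symmetric type depends on a system of binary forms $Q_{ij}(u,v)$.
Varagnolo--Vasserot and Rouquier identified it with an extension algebra of constructible
complexes when each $Q_{ij}$ is a power of $v-u$ up to sign. Geometric models for other
parameters are obtained here from representations of quivers whose arrows are twisted by powers
of Frobenius. It is proved that every quiver Hecke algebra of symmetric type over $\F_\ell$ whose
forms split into linear factors is an extension algebra. In characteristic zero the simple
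characters for \emph{arbitrary} parameters are shown to be multiplicities in direct images of
constant $\F_\ell$-sheaves, and the indecomposable projective modules are shown to give Lusztig's
canonical basis whenever the roots of the forms are powers of one prime. For the quiver with one
twisted loop the extension algebra is the polynomial part of the affine Hecke algebra of $\GL_d$.
\end{abstract}

\maketitle
\thispagestyle{empty}\pagestyle{plain}
\tableofcontents

\section{Introduction}

Khovanov and Lauda~\cite{KL1,KL2} and Rouquier~\cite{Rou1} introduced quiver Hecke algebras to
categorify halves of quantum groups. For a symmetric Cartan matrix with off-diagonal entries
$-m_{ij}$, the algebra $R_\nu(Q)$ depends on a dimension vector $\nu$ and on homogeneous
polynomials $Q_{ij}(u,v)$ of degrees $m_{ij}$. We say that $Q$ is {\it split\/} if
\[Q_{ij}(u,v)=c_{ij}\prod_{h=1}^{m_{ij}}(v-t_{ij,h}\,u),\qquad i\neq j,\]
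with invertible $c_{ij}$ and $t_{ij,h}$. The elements $t_{ij,h}$ are the {\it slopes\/} of $Q$,
and $Q$ is {\it standard\/} if all its slopes equal $1$.

For standard $Q$, Varagnolo and Vasserot~\cite{VV} and Rouquier~\cite{Rou2} proved that
$R_\nu(Q)$ is the extension algebra of Lusztig's complexes on a space of quiver representations.
They deduced that in characteristic zero the indecomposable projective modules correspond to the
canonical basis. If the Dynkin diagram is a tree with simple edges, every $Q$ can be made standard
by rescaling. A cycle or a multiple edge produces true moduli, and the characters of simple
modules depend on them (see~\cite{Kas} and Example~\ref{example}). Already the original algebras
of~\cite{KL1}, with $Q_{ij}=u+v$ on every edge, cannot be rescaled to standard ones when the diagram
has an odd cycle and $2\neq0$. This leaves the problem of finding geometry for non-standard
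parameters.

In the standard model the factor $v-u$ is the weight of a matrix entry of an arrow. To change the
slope one has to multiply the weights of the source of the arrow by a scalar, equivariantly for
the general linear group. In characteristic $p$ the Frobenius twist does this. We therefore call a
{\it twisted quiver\/} a quiver $\Gamma$ together with a prime $p$ and integers
$a_h,b_h\geqslant0$ for every arrow $h\colon h'\to h''$. Its representations on a graded
$\overline\F_p$-vector space $V$ of dimension $\nu$ form the $G=\prod_i\GL(V_i)$-module
\[E=\bigoplus_h\Hom\bigl(V_{h'}^{(a_h)},V_{h''}^{(b_h)}\bigr),\]
where $(a)$ denotes the $a$-th Frobenius twist. Let $L=\bigoplus_\bi L_\bi$ be the sum of the
direct images of the shifted constant sheaves on the varieties of representations with a strictly
stable flag of type $\bi$ (see Definition~\ref{defL}).

The basic computation is the following (see Theorem~\ref{thmKLR}).

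\begin{thm}\label{introA}
Let $\Gamma$ be a twisted quiver without loops and let $\Lambda$ be one of $\Z_\ell$, $\Z/\ell^m$,
$\Qlb$, where $\ell\neq p$. There is an isomorphism of graded $\Lambda$-algebras
\[\Ext^*_G(L,L)\cong R_\nu(Q^\Gamma),\qquad
Q^\Gamma_{ij}(u,v)=\prod_{h\colon i\to j}(p^{b_h}v-p^{a_h}u)\prod_{h\colon j\to i}(p^{b_h}u-p^{a_h}v).\]
\end{thm}

Since $p$ may be any prime other than $\ell$, its powers can be made to exhaust $\F_\ell^\times$.
This gives our answer to the problem above (see Theorems~\ref{thmmodl} and~\ref{thmall}).

\begin{thm}\label{introB}
Fix a symmetric Cartan matrix.

$(1)$ For every split $Q$ over $\F_\ell$ there is a twisted quiver such that
$R_\nu(Q)\cong\Ext^*_G(L,L)$ for all $\nu$, the coefficients being $\F_\ell$.

$(2)$ Let $Q$ be an arbitrary system of parameters over a field of characteristic zero, and let
$D_1,\ldots,D_r$ be the self-dual simple graded $R_\nu(Q)$-modules. For infinitely many primes
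$\ell$ there are a twisted quiver and indecomposable complexes $\cE_1,\ldots,\cE_r$ of
$\F_\ell$-sheaves on $E$, distinct up to shift, such that for every word $\bi$
\[L_\bi\cong\bigoplus_{s=1}^r\bigoplus_{n\in\Z}\cE_s[n]^{\oplus\dim(e(\bi)D_s)_n}.\]
\end{thm}

Torsion coefficients cannot be avoided in the second statement, because for some $Q$ the required
decomposition is incompatible with the decomposition theorem (see Example~\ref{example}). When
$\Qlb$-coefficients are available, that theorem has a purely algebraic consequence (see
Theorem~\ref{thmcan}).

\begin{thm}\label{introC}
Let $Q$ be a split system of parameters over a field of characteristic zero, all of whose slopes
are integral powers of one prime number. Then for every $\nu$ the classes of the self-dual
indecomposable projective graded $R_\nu(Q)$-modules form Lusztig's canonical basis in weight $\nu$.
\end{thm}

Our computation allows loops. An ordinary loop gives the Springer sheaf, whose extension algebra is
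the skew group algebra of the symmetric group acting on a polynomial ring. A twisted loop gives
the affine Hecke algebra, which is usually obtained from equivariant $K$-theory~\cite{KaL,CG}
(see Theorem~\ref{thmHecke}).

\begin{thm}\label{introD}
Let $q=p^b$ and let $\Gamma$ have one vertex and one loop, with twists $(0,b)$. In dimension $d$
the algebra $\Ext^*_G(L,L)$ is isomorphic to the subalgebra of the affine Hecke algebra of $\GL_d$
with parameter $q$ generated by $T_1,\ldots,T_{d-1}$ and $X_1,\ldots,X_d$. Here $T_k$ has degree
$0$ and $X_k$ has degree $2$. The whole affine Hecke algebra is obtained by inverting the top
Chern class of $V$.
\end{thm}

These results do not cover everything one could ask for. We say nothing about non-symmetric
Cartan matrices, or about parameters in characteristic $\ell$ with slopes outside $\F_\ell$. We
also do not know whether Theorem~\ref{introC} holds for all positive real slopes.

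Throughout the paper varieties are reduced and defined over $\overline\F_p$, the prime $\ell$
differs from $p$, and $\Lambda$ is one of the rings in Theorem~\ref{introA}. We fix an isomorphism
$\Z_\ell(1)\cong\Z_\ell$ and omit Tate twists. Extension groups are taken in the equivariant
bounded derived category of constructible \'etale $\Lambda$-sheaves. We write $H^G_*$ for
equivariant Borel--Moore homology, indexed so that the fundamental class of $Z$ has degree
$2\dim Z$.

\subsubsection*{Relations to other works}
The method of Sections~\ref{secSteinberg} and~\ref{secExt}, namely stratification of the Steinberg
variety and comparison of polynomial representations, is that of~\cite{VV,Rou2}. It was carried
over to arbitrary coefficients by Maksimau~\cite{Mak}, to quivers with loops by Kang, Kashiwara
and Park~\cite{KKP}, and to general representations of complex reductive groups by
Sauter~\cite{Sau}. What is new here is the choice of the representation $E$ and the range of
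parameters which it reaches. Kashiwara~\cite{Kas} extended the canonical basis theorem from
standard to generic parameters by specialization. That argument does not decide whether a given
non-standard rational point is generic enough, and Theorem~\ref{introC} decides it for an explicit
Zariski dense set of split parameters. Recognizing the canonical basis by almost orthonormality is
due to Lusztig~\cite{Lus}; see~\cite{Web} for its use in categorification. Semilinear
representations of quivers have been studied as a classification problem, for instance
in~\cite{BC}. For Soergel bimodules of affine type $A$ a similar parameter, attached to the cycle
of the Dynkin diagram, was introduced by Elias~\cite{Eli}.

\section{Preliminaries}

This section fixes notation and states the results that we quote.

\subsubsection*{Quiver Hecke algebras}

Let $I$ be a finite set and let $m_{ij}=m_{ji}\geqslant0$, $i\neq j$, be integers. For
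$\nu\in\N^I$ put $d=\sum_i\nu_i$, and let $I^\nu$ be the set of words $\bi=(i_1,\ldots,i_d)$ in which
$i$ occurs $\nu_i$ times. The symmetric group $S_d$, with simple transpositions $s_k$ and length
function $\len$, acts on words by $(w\bj)_{w(k)}=j_k$ and on polynomials by $w(x_k)=x_{w(k)}$. Put
\[\partial_kf=\frac{s_kf-f}{x_k-x_{k+1}}.\]

\begin{dfn}\label{defR}
A {\it system of parameters\/} over a commutative ring $A$ consists of homogeneous polynomials
$Q_{ij}\in A[u,v]$ of degrees $m_{ij}$, $i\neq j$, such that $Q_{ij}(u,v)=Q_{ji}(v,u)$ and the
coefficients of $u^{m_{ij}}$ and $v^{m_{ij}}$ are units. We set $Q_{ii}=0$. The {\it quiver Hecke
algebra\/} $R_\nu(Q)$ is generated over $A$ by orthogonal idempotents $e(\bi)$, $\bi\in I^\nu$, with
sum $1$, by elements $x_1,\ldots,x_d$ commuting with each other and with all $e(\bi)$, and by
$\tau_1,\ldots,\tau_{d-1}$. The remaining relations are
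\begin{gather*}
\tau_ke(\bi)=e(s_k\bi)\tau_k,\qquad \tau_k\tau_l=\tau_l\tau_k\quad(|k-l|>1),\\
(\tau_kx_l-x_{s_k(l)}\tau_k)e(\bi)=\delta_{i_k,i_{k+1}}\,\partial_k(x_l)\,e(\bi),\qquad
\tau_k^2e(\bi)=Q_{i_ki_{k+1}}(x_k,x_{k+1})e(\bi),\\
(\tau_{k+1}\tau_k\tau_{k+1}-\tau_k\tau_{k+1}\tau_k)e(\bi)=\delta_{i_k,i_{k+2}}
\frac{Q_{i_ki_{k+1}}(x_k,x_{k+1})-Q_{i_ki_{k+1}}(x_{k+2},x_{k+1})}{x_k-x_{k+2}}e(\bi).
\end{gather*}
The degree of $e(\bi)$ is $0$ and that of $x_k$ is $2$. The degree of $\tau_ke(\bi)$ is $-2$ if
$i_k=i_{k+1}$ and $m_{i_ki_{k+1}}$ otherwise.
\end{dfn}

Fix a reduced expression $w=s_{k_1}\cdots s_{k_n}$ for each $w\in S_d$ and put
$\tau_w=\tau_{k_1}\cdots\tau_{k_n}$. It follows from the relations that the elements
$\tau_we(\bj)$ span $R_\nu(Q)$ as a left $A[x_1,\ldots,x_d]$-module~\cite[Section~3.2]{Rou1}.

\begin{lem}\label{rescale}
Multiplying the $Q_{ij}$ by units $c_{ij}=c_{ji}$ does not change the graded algebra $R_\nu(Q)$, up
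to an isomorphism fixing all $e(\bi)$ and $x_k$.
\end{lem}

\begin{proof}
Order $I$, and multiply $\tau_ke(\bi)$ by $c_{i_ki_{k+1}}$ whenever $i_k<i_{k+1}$. The new generators
satisfy the relations for the parameters $c_{ij}Q_{ij}$.
\end{proof}

\subsubsection*{The categorification theorem}

Let $\bff=\bigoplus_\nu\bff_\nu$ be Lusztig's integral form, over $\Z[z^{\pm1}]$, of the half of the
quantum group attached to the Cartan matrix with off-diagonal entries $-m_{ij}$. It has generators
$\theta_i$, a bar involution, and a bilinear form with $(\theta_i,\theta_i)=(1-z^2)^{-1}$. Thus our
$z$ is the $v^{-1}$ of~\cite{Lus}. Put $\theta_\bi=\theta_{i_1}\cdots\theta_{i_d}$. The
{\it character\/} of a graded module $D$ is the collection of the series
$\gdim e(\bi)D=\sum_n\dim(e(\bi)D)_n\,z^n$.

\begin{thm}[\cite{KL1,KL2,Rou1}; see also~\cite{Kas}]\label{categ}
Let $Q$ be a system of parameters over a field $K$.

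$(1)$ Simple graded $R_\nu(Q)$-modules are finite-dimensional and absolutely simple. Each has a
unique shift whose character is invariant under $z\mapsto z^{-1}$. We call this shift self-dual.

$(2)$ The Grothendieck group of finitely generated projective graded $R_\nu(Q)$-modules is
isomorphic to $\bff_\nu$, with $[R_\nu(Q)e(\bi)]=\theta_\bi$.

$(3)$ The projective covers $P_1,\ldots,P_r$ of the self-dual simple modules $D_1,\ldots,D_r$ have
bar invariant classes, and $([P_s],[P_t])=\sum_n\dim\Hom(P_s,P_t)_n\,z^n$.
\end{thm}

Denote the basis $\{[P_s]\}$ of $\bff_\nu$ by $\bB_\nu(K,Q)$. We have
\begin{equation}\label{monomial}
\theta_\bi=\sum_s\gdim(e(\bi)D_s)\,[P_s].
\end{equation}
The $\theta_\bi$ span $\bff_\nu\otimes\Q(z)$, so the matrix of this linear system has rank $r$.
Hence the simple characters determine $\bB_\nu(K,Q)$. In particular, by
Theorem~\ref{categ}(1), this basis does not change under extension of $K$.

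\begin{thm}[{Lusztig~\cite[14.2.3, 14.4.13]{Lus}}]\label{lusztig}
If $b\in\bff_\nu$ is bar invariant and $(b,b)\in1+z\Z[[z]]$, then $b$ or $-b$ belongs to the
canonical basis. For a symmetric Cartan matrix, every $\theta_\bi$ has coefficients in
$\N[z^{\pm1}]$ with respect to the canonical basis.
\end{thm}

\subsubsection*{Convolution and localization}

Let a linear algebraic group $G$ act on a variety $E$. Let $\pi_\alpha\colon Y_\alpha\to E$ be
finitely many proper $G$-maps from smooth connected varieties of dimensions $n_\alpha$. Put
$L_\alpha=R\pi_{\alpha*}\Lambda[n_\alpha]$ and $Z_{\alpha\beta}=Y_\alpha\times_EY_\beta$.

\begin{prop}[{\cite[8.6.7]{CG}; see~\cite{VV,Mak} for the equivariant form}]\label{convolution}
There are isomorphisms
\[\Ext_G^n(L_\beta,L_\alpha)\cong H^G_{n_\alpha+n_\beta-n}(Z_{\alpha\beta})\]
which take composition to convolution. A class $c\in H^G_*(Z_{\alpha\beta})$ induces on
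hypercohomology the map
\[\rho(c)\colon H^*_G(Y_\beta)\to H^*_G(Y_\alpha),\qquad f\mapsto pr_{1*}(c\cap pr_2^*f).\]
\end{prop}

The references work over $\mathbb C$. Their proof uses only adjunction, proper base change and
Poincar\'e duality for the $Y_\alpha$, and so it applies to \'etale sheaves without change.

For a representation $W$ of a torus $T$, let $\Eu(W)\in H^*_T(pt)$ be the product of its weights.

\begin{prop}[{\cite[Section~4.2]{Bri}}]\label{localization}
Let a torus $T$ act with finitely many fixed points on a smooth variety, and let $Z'$ be an
irreducible closed $T$-stable subvariety. After inverting the non-zero characters of $T$, its
equivariant fundamental class is a linear combination $\sum_y c_y[y]$ of the fixed points $y\in Z'$.
If $Z'$ is smooth at $y$, then $c_y=\Eu(T_yZ')^{-1}$.
\end{prop}

This holds in equivariant Chow groups in any characteristic. We apply it in $\ell$-adic homology
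through the cycle class map.

\section{Twisted quivers and their flag varieties}

For a vector space $W$ over $\overline\F_p$, let $W^{(a)}$ be its base change along the $p^a$-th
power map. A basis of $W$ gives a basis of $W^{(a)}$, and a subspace $F\subseteq W$ gives a subspace
$F^{(a)}\subseteq W^{(a)}$. The group $\GL(W)$ acts on $W^{(a)}$ through the homomorphism of
algebraic groups which raises all matrix entries to the power $p^a$. So the weights of $W^{(a)}$
are those of $W$ multiplied by $p^a$.

Fix a twisted quiver $\Gamma$ with vertex set $I$. Loops are allowed until further notice. Fix an
$I$-graded space $V$ of dimension $\nu$, and let $G$ and $E$ be as in the introduction. For
$i,j\in I$, possibly equal, put
\begin{equation}\label{defP}
P_{ij}(u,v)=\prod_{h\colon i\to j}(p^{b_h}v-p^{a_h}u).
\end{equation}

A {\it flag of type\/} $\bi\in I^\nu$ is a complete flag $0=F_0\subset\cdots\subset F_d=V$ of graded
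subspaces with $F_k/F_{k-1}$ in degree $i_k$. These flags form a projective variety $\Fl_\bi$,
homogeneous under $G$. The stabilizer $B_F$ of $F\in\Fl_\bi$ is a Borel subgroup.

\begin{dfn}\label{defL}
For $F\in\Fl_\bi$ let $E_F\subseteq E$ be the subspace of those $\phi=(\phi_h)$ for which
\[\phi_h\bigl((F_k\cap V_{h'})^{(a_h)}\bigr)\subseteq(F_{k-1}\cap V_{h''})^{(b_h)}
\qquad\text{for all $h$ and $k$}.\]
It is stable under $B_F$. Hence
\[Y_\bi=\{(F,\phi)\in\Fl_\bi\times E:\phi\in E_F\}\cong G\times^{B_F}E_F\]
is a vector bundle over $\Fl_\bi$, and the projection $\pi_\bi\colon Y_\bi\to E$ is projective. Put
\[L_\bi=R\pi_{\bi*}\Lambda[\dim Y_\bi],\qquad L=\bigoplus_{\bi\in I^\nu}L_\bi,\qquad
\cA_\Lambda=\Ext_G^*(L,L).\]
The projector onto $L_\bi$ is denoted by $e(\bi)\in\cA_\Lambda$.
\end{dfn}

Let $x_k\in H^2_G(Y_\bi)$ be the first Chern class of the line bundle with fibres $F_k/F_{k-1}$. Then
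\[H^*_G(Y_\bi)=H^*_{B_F}(pt)=\Lambda[x_1,\ldots,x_d].\]

\begin{lem}\label{weights}
Let $v_1,\ldots,v_d$ be a homogeneous basis of $V$ adapted to $F\in\Fl_\bi$. Let $T\subseteq G$ be the
corresponding diagonal torus, and identify $x_k$ with the weight of $v_k$. Then $E_F$ has a basis of
matrix units $v_k\mapsto v_l$, one for each pair $l<k$ and each arrow $h\colon i_k\to i_l$. The
weight of this matrix unit is $p^{b_h}x_l-p^{a_h}x_k$. The fixed points of $T$ on $Y_\bi$ are the
finitely many points $(F',0)$ with $F'$ a $T$-fixed flag.
\end{lem}

\begin{proof}
The first two assertions restate the definition of $E_F$. The weights are non-zero because
$l\neq k$. The same holds for every $T$-fixed flag, which gives the last assertion.
\end{proof}

\section{The Steinberg variety and the polynomial representation}\label{secSteinberg}

In this section we find a basis of $\cA_\Lambda$ and compute its action on cohomology. Until
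Corollary~\ref{basechange} we take $\Lambda=\Z_\ell$. We write $\cA=\cA_{\Z_\ell}$ and
$S=\Z_\ell[x_1,\ldots,x_d]$, and let $\mathbb K$ be the fraction field of $S$.

By Proposition~\ref{convolution} we have $e(\bi)\cA e(\bj)=H^G_*(Z_{\bi\bj})$, where
\[Z_{\bi\bj}=\{(F,F',\phi)\in\Fl_\bi\times\Fl_\bj\times E:\phi\in E_F\cap E_{F'}\},\]
and $\cA$ acts by $\rho$ on $\bigoplus_\bi H^*_G(Y_\bi)=\bigoplus_\bi S$. Capping the fundamental
classes of the diagonals with polynomials gives a ring homomorphism $S\to\cA$. A polynomial $f$ acts
under $\rho$ as multiplication by $f$, and left multiplication by $f$ in $\cA$ is the cap product
with $pr_1^*f$.

Any two complete flags in $V_i$ have a common adapted basis. So for
$(F,F')\in\Fl_\bi\times\Fl_\bj$ there are a homogeneous basis $v_1,\ldots,v_d$ adapted to $F$ and a
permutation $w$ such that $v_{w(1)},\ldots,v_{w(d)}$ is adapted to $F'$. The permutation $w$ is the
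usual relative position of two flags in $V$, and $w\bj=\bi$. The pairs in position $w$ form one
$G$-orbit $O_w\subseteq\Fl_\bi\times\Fl_\bj$. Its closure lies in the union of the $O_u$ with
$u\leqslant w$ in the Bruhat order, because this is so in the flag variety of $\GL(V)$. Let
$Z_w\subseteq Z_{\bi\bj}$ be the preimage of $O_w$. Then
\begin{equation}\label{Zw}
Z_w\cong G\times^{B_F\cap B_{F'}}(E_F\cap E_{F'}),\qquad (F,F')\in O_w.
\end{equation}

\begin{lem}\label{free}
The left $S$-module $e(\bi)\cA e(\bj)$ is free on the classes $[\overline Z_w]$ with $w\bj=\bi$.
\end{lem}

\begin{proof}
The group $B_F\cap B_{F'}$ is an extension of the maximal torus by a connected unipotent group.
By~\eqref{Zw} the module $H^G_*(Z_w)$ is therefore free of rank one over $S$ on the fundamental
class. In particular, it is concentrated in even degrees. Filter $Z_{\bi\bj}$ by closed subsets,
adding one stratum at a time in an order refining the Bruhat order. The long exact sequences in
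Borel--Moore homology break into short exact sequences, and the lemma follows by induction.
\end{proof}

For $w\in S_d$ and $\bi\in I^\nu$ put
\[\Inv(w)=\{(l,k):l<k,\ w^{-1}(l)>w^{-1}(k)\},\qquad
A_{\bi,w}=\prod_{(l,k)\in\Inv(w)}\frac{P_{i_ki_l}(x_k,x_l)}{(x_l-x_k)^{\delta_{i_l,i_k}}}\in\mathbb K^\times.\]

\begin{prop}\label{leading}
Let $w\bj=\bi$. As an operator from $H^*_G(Y_\bj)=S$ to $H^*_G(Y_\bi)=S$,
\[\rho([\overline Z_w])=A_{\bi,w}\,w+\sum_{u<w}C_u\,u\qquad\text{with }C_u\in\mathbb K.\]
Consequently $\rho$ is faithful.
\end{prop}

\begin{proof}
Choose $F$, the basis $v_k$ and the torus $T$ as in Lemma~\ref{weights}. For $u\bj=\bi$ let
$F^u\in\Fl_\bj$ be the flag with adapted basis $v_{u(1)},\ldots,v_{u(d)}$. The fixed points of
$Z_{\bi\bj}$ lying over $y=(F,0)\in Y_\bi$ are the points $y_u=(F,F^u,0)$. Restriction to $y$
identifies $H^*_G(Y_\bi)$ with $H^*_T(pt)=S$, and the restriction of $f\in H^*_G(Y_\bj)$ to $(F^u,0)$
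is $u(f)$.

Apply Proposition~\ref{localization} to $\overline Z_w\subseteq Y_\bi\times Y_\bj$, and let $c_u$ be
the coefficient of $y_u$. It vanishes unless $u\leqslant w$. The class of $y$ in $Y_\bi$ restricts at
$y$ to $\Eu(T_yY_\bi)$, while the classes of the other fixed points restrict to zero. Hence
\begin{equation}\label{locformula}
\rho([\overline Z_w])f=\sum_{u\leqslant w}\Eu(T_yY_\bi)\,c_u\,u(f),\qquad
\Eu(T_yY_\bi)=\Eu(T_F\Fl_\bi)\Eu(E_F).
\end{equation}

The point $y_w$ lies in the smooth open subset $Z_w$ of $\overline Z_w$. The fibre of
$O_w\to\Fl_\bi$ over $F$ is $B_F/(B_F\cap B_{F^w})$. Its tangent weights are the $x_l-x_k$ with
$(l,k)\in\Inv(w)$ and $i_l=i_k$. Thus
\[c_w^{-1}=\Eu(T_F\Fl_\bi)\,\Eu(E_F\cap E_{F^w})\prod_{(l,k)\in\Inv(w)}(x_l-x_k)^{\delta_{i_l,i_k}}.\]
By Lemma~\ref{weights}, a matrix unit $v_k\mapsto v_l$ of $E_F$ fails to lie in $E_{F^w}$ exactly when
$(l,k)\in\Inv(w)$. Therefore
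\[\Eu(E_F)/\Eu(E_F\cap E_{F^w})=\prod_{(l,k)\in\Inv(w)}P_{i_ki_l}(x_k,x_l),\]
and the coefficient of $w$ in~\eqref{locformula} is $A_{\bi,w}$.

Distinct permutations are linearly independent over $\mathbb K$ as maps $S\to\mathbb K$. The operators
$\rho([\overline Z_w])$ are triangular with respect to them, with non-zero diagonal terms. So they
are linearly independent over $S$, and $\rho$ is faithful by Lemma~\ref{free}.
\end{proof}

Let $\sigma_k\in\cA$ be the sum over all $\bj$ of the classes
$[\overline Z_{s_k}]\in e(s_k\bj)\cA e(\bj)$.

\begin{lem}\label{simple}
Put $i=j_k$ and $j=j_{k+1}$.

$(1)$ If $i\neq j$, then $\rho(\sigma_ke(\bj))=P_{ij}(x_{k+1},x_k)\,s_k$. The degree of
$\sigma_ke(\bj)$ is the number of arrows between $i$ and $j$, counted in both directions.

$(2)$ If $i=j$, then $\rho(\sigma_ke(\bj))=P_{ii}(x_{k+1},x_k)\,\partial_k$. The degree of
$\sigma_ke(\bj)$ is $2g-2$, where $g$ is the number of loops at $i$.
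\end{lem}

\begin{proof}
Put $\bi=s_k\bj$. By Proposition~\ref{convolution} the degree in question equals
$\dim Y_\bi+\dim Y_\bj-2\dim Z_{s_k}$.

(1). The identity permutation does not take $\bj$ to $\bi$, so only the leading term of
Proposition~\ref{leading} is present. It equals $P_{i_{k+1}i_k}(x_{k+1},x_k)s_k$, and
$(i_{k+1},i_k)=(i,j)$. The orbit $O_{s_k}$ projects isomorphically to both $\Fl_\bi$ and $\Fl_\bj$.
So $Z_{s_k}$ is a subbundle of $Y_\bi$ and of $Y_\bj$, of codimensions $\deg P_{ij}$ and
$\deg P_{ji}$ respectively.

(2). The closure of $O_{s_k}$ consists of the pairs with $F_m=F'_m$ for all $m\neq k$. It is a
$\mathbb P^1$-bundle over $\Fl_\bi$. Let $E'_F\subseteq E_F$ consist of those $\phi$ which send the
twists of $F_{k+1}$ into the twists of $F_{k-1}$. This subspace does not depend on $F_k$, it has
codimension $g$ in $E_F$, and it equals $E_F\cap E_{F'}$ for $(F,F')\in O_{s_k}$. Hence
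$\overline Z_{s_k}$ is the vector bundle with fibres $E'_F$ over that $\mathbb P^1$-bundle. It is
smooth of dimension $\dim Y_\bi+1-g$, which gives the degree.

The tangent spaces of $\overline Z_{s_k}$ at $y_{s_k}$ and $y_1$ differ only in the weight along
$\mathbb P^1$, which is $x_k-x_{k+1}$ at the first point and $x_{k+1}-x_k$ at the second. So
$c_1=-c_{s_k}$ in~\eqref{locformula}, and the operator is
$A_{\bi,s_k}(s_k-1)=P_{ii}(x_{k+1},x_k)\partial_k$.
\end{proof}

Define $\sigma_w$ by the reduced expression of $w$ fixed above.

\begin{prop}\label{basis}
The elements $\sigma_we(\bj)$, with $w\in S_d$ and $\bj\in I^\nu$, form a basis of the left
$S$-module $\cA$.
\end{prop}

\begin{proof}
If $w=w'w''$ and the lengths add, then $\Inv(w)=\Inv(w')\sqcup w'\Inv(w'')$. It follows that
\[A_{\bi,w}=A_{\bi,w'}\cdot w'\bigl(A_{w'^{-1}\bi,\,w''}\bigr).\]
Put $\bi=w\bj$. By this identity and Proposition~\ref{leading}, the operator $\rho(\sigma_we(\bj))$
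is $A_{\bi,w}w$ plus a $\mathbb K$-linear combination of shorter permutations. Hence the operator of
$\sigma_we(\bj)-[\overline Z_w]$ involves only permutations shorter than $w$.

Write this difference as $\sum_uf_u[\overline Z_u]$ with $f_u\in S$, using Lemma~\ref{free}. If $u$
has maximal length among the indices with $f_u\neq0$, then $u$ occurs in the operator with the
non-zero coefficient $f_uA_{\bi,u}$. Thus $\len(u)<\len(w)$. The transition matrix from the
$[\overline Z_w]$ to the $\sigma_we(\bj)$ is therefore unitriangular over $S$.
\end{proof}

\begin{cor}\label{basechange}
For each of our coefficient rings, extension of scalars gives an isomorphism of graded algebras
$\cA\otimes_{\Z_\ell}\Lambda\cong\cA_\Lambda$.
\end{cor}

\begin{proof}
Proper direct images and equivariant Borel--Moore chains commute with derived extension of scalars.
Every graded piece of $\cA$ is a free $\Z_\ell$-module of finite rank by Lemma~\ref{free}, so no Tor
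terms occur.
\end{proof}

\section{Computing the extension algebra}\label{secExt}

We now identify $\cA_\Lambda$ in two cases: quivers without loops, and the quiver with one loop.

\begin{thm}\label{thmKLR}
Suppose $\Gamma$ has no loops, and put $Q^\Gamma_{ij}(u,v)=P_{ij}(u,v)P_{ji}(v,u)$ for $i\neq j$.
There is an isomorphism of graded $\Lambda$-algebras
\[R_\nu(Q^\Gamma)\to\Ext^*_G(L,L),\qquad e(\bi)\mapsto e(\bi),\quad x_k\mapsto x_k,\quad
\tau_k\mapsto\sigma_k.\]
\end{thm}

\begin{proof}
Since $p$ is a unit in $\Lambda$, the polynomials $Q^\Gamma_{ij}$ form a system of parameters, with
$m_{ij}$ the number of arrows between $i$ and $j$. By Corollary~\ref{basechange} we may take
$\Lambda=\Z_\ell$.

As $\rho$ is faithful, the relations of Definition~\ref{defR} can be checked on the operators of
Lemma~\ref{simple}, in which now $P_{ii}=1$. These are the operators of the polynomial
representation attached in~\cite[Section~3.2]{Rou1} to a factorization
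$Q_{ij}(u,v)=P_{ij}(u,v)P_{ji}(v,u)$, so the relations hold. We display the two checks which involve
$Q$, in order to confirm the conventions. Take $k=1$ and $i\neq j$. On a word beginning with $(i,j)$,
\[\sigma_1^2f=P_{ji}(x_2,x_1)\,s_1\bigl(P_{ij}(x_2,x_1)\,s_1f\bigr)=Q^\Gamma_{ij}(x_1,x_2)f.\]
Let $s_{13}$ be the transposition of $1$ and $3$ and put $\partial_{13}=(s_{13}-1)/(x_1-x_3)$. On a
word beginning with $(i,j,i)$,
\[\sigma_2\sigma_1\sigma_2f=P_{ij}(x_3,x_2)\,\partial_{13}\bigl(P_{ji}(x_2,x_3)f\bigr),\qquad
\sigma_1\sigma_2\sigma_1f=P_{ji}(x_2,x_1)\,\partial_{13}\bigl(P_{ij}(x_1,x_2)f\bigr).\]
In the difference the terms containing $s_{13}f$ cancel. What remains is
\[\frac{Q^\Gamma_{ij}(x_1,x_2)-Q^\Gamma_{ij}(x_3,x_2)}{x_1-x_3}\,f,\]
as required.

So the homomorphism exists, and it preserves degrees by Lemma~\ref{simple}. It takes the spanning
set $\tau_we(\bj)$ to the basis of Proposition~\ref{basis}. Hence it is bijective.
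\end{proof}

For $q\in\Lambda^\times$ let $H^+_d(q)$ be the $\Lambda$-algebra generated by commuting elements
$X_1,\ldots,X_d$ and by elements $T_1,\ldots,T_{d-1}$ which satisfy the braid relations and
\[(T_k-q)(T_k+1)=0,\qquad T_kX_kT_k=qX_{k+1},\qquad T_kX_l=X_lT_k\quad(l\neq k,k+1).\]
The products $T_w$ span it over $\Lambda[X_1,\ldots,X_d]$. The affine Hecke algebra of $\GL_d$ is
obtained by inverting the central element $X_1\cdots X_d$.

\begin{thm}\label{thmHecke}
Let $\Gamma$ have one vertex and one loop with twists $(0,b)$, so that $E=\Hom(V,V^{(b)})$, and put
$q=p^b$. There is an isomorphism
\[H^+_d(q)\to\Ext_G^*(L,L),\qquad X_k\mapsto x_k,\quad T_k\mapsto\sigma_k+q.\]
The image of $T_k$ has degree $0$, and the image of $X_1\cdots X_d$ is the Chern class $c_d(V)$. The
algebra $H^+_d(q)$ embeds in the affine Hecke algebra, which is thereby identified with
$\Ext^*_G(L,L)[c_d(V)^{-1}]$.
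\end{thm}

\begin{proof}
Take $\Lambda=\Z_\ell$ first. By Lemma~\ref{simple}(2) the element $\sigma_k+q$ has degree $0$ and
acts by
\[\mathsf T_k=q+\frac{qx_k-x_{k+1}}{x_k-x_{k+1}}(s_k-1).\]
These are the Demazure--Lusztig operators, which satisfy the braid relations~\cite{Lus85}. Since
$\partial_k(qx_k-x_{k+1})=-(q+1)$ and $\partial_kf$ is $s_k$-invariant, we have
$\sigma_k^2=-(q+1)\sigma_k$. This is the quadratic relation. The twisted Leibniz rule gives
\[\mathsf T_kx_{k+1}=x_k\mathsf T_k+(q-1)x_{k+1}.\]
As $\mathsf T_k-q+1=q\mathsf T_k^{-1}$, this says that $\mathsf T_kx_k\mathsf T_k=qx_{k+1}$. The last
relation is clear. Since $\rho$ is faithful, the homomorphism exists.

Filter $\cA$ by the $S$-spans of the $[\overline Z_u]$ with $\len(u)\leqslant n$. The proof of
Proposition~\ref{basis} shows that the image of $T_w$ and the element $\sigma_w$ have the same
leading term. So the images of the $T_w$ form an $S$-basis of $\cA$, and the homomorphism is
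bijective. Corollary~\ref{basechange} gives the isomorphism for the other coefficient rings.
Finally, $c_d(V)=x_1\cdots x_d$ on $Y_\bi$. It is not a zero divisor, because the algebra is free
over $\Lambda[x_1,\ldots,x_d]$.
\end{proof}

\section{Arbitrary parameters}

From now on quivers have no loops, and the integers $m_{ij}$ are fixed.

\begin{lem}\label{choose}
Let $Q$ be a split system of parameters over $\Lambda$ whose slopes lie in the subgroup of
$\Lambda^\times$ generated by $p$. Then there is a twisted quiver in characteristic $p$ such that
$R_\nu(Q)\cong\Ext^*_G(L,L)$ for all $\nu$, compatibly with the gradings and the idempotents $e(\bi)$.
\end{lem}

\begin{proof}
Order $I$. For $i<j$ and each factor $v-tu$ of $Q_{ij}$, take an arrow $h\colon i\to j$ and integers
$a_h,b_h\geqslant0$ with $t=p^{a_h-b_h}$ in $\Lambda$. Then $Q^\Gamma_{ij}$ and $Q_{ij}$ differ by a
unit. Apply Lemma~\ref{rescale} and Theorem~\ref{thmKLR}.
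\end{proof}

\begin{thm}\label{thmmodl}
Let $\Lambda=\F_\ell$, or $\Lambda=\Z/\ell^m$ with $\ell$ odd. For every split system of parameters
$Q$ over $\Lambda$ there is a twisted quiver such that $R_\nu(Q)\cong\Ext^*_G(L,L)$ for all $\nu$.
\end{thm}

\begin{proof}
The group $\Lambda^\times$ is cyclic. By Dirichlet's theorem it is generated by the class of a prime
$p\neq\ell$. Now use Lemma~\ref{choose}.
\end{proof}

The next lemma translates an isomorphism of this kind into a statement about characters.

\begin{lem}\label{summands}
In the situation of Lemma~\ref{choose} suppose that $\Lambda$ is a field. Let $D_s$ and $P_s$ be as in
Theorem~\ref{categ}. There are indecomposable complexes $\cE_1,\ldots,\cE_r$, distinct up to shift,
such that
\[\Hom(P_s,P_t)_n\cong\Ext_G^n(\cE_t,\cE_s),\qquad
L_\bi\cong\bigoplus_{s,n}\cE_s[n]^{\oplus\dim(e(\bi)D_s)_n}.\]
\end{lem}

\begin{proof}
The equivariant derived category is idempotent complete and has finite-dimensional morphism spaces.
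The functor $M\mapsto\Ext^*_G(M,L)$ takes $L_\bi$ to $R_\nu(Q)e(\bi)$ and is fully faithful on shifts of
these objects. So it is an anti-equivalence from the category of finite sums of shifted direct
summands of $L$ to that of finitely generated projective graded modules. Let $\cE_s$ correspond to
$P_s$. The decomposition of $L_\bi$ is then~\eqref{monomial}. The direction of the shift does not
matter, as the character of $D_s$ is invariant under $z\mapsto z^{-1}$.
\end{proof}

\begin{thm}\label{thmall}
Let $Q$ be any system of parameters over a field $K$ of characteristic zero. Fix $\nu$, and let
$D_1,\ldots,D_r$ be the self-dual simple graded $R_\nu(Q)$-modules. For infinitely many primes $\ell$
there is a twisted quiver $\Gamma$ with $\bB_\nu(K,Q)=\bB_\nu(\F_\ell,Q^\Gamma)$ whose complexes of
$\F_\ell$-sheaves decompose as
\[L_\bi\cong\bigoplus_{s,n}\cE_s[n]^{\oplus\dim(e(\bi)D_s)_n},\]
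with $\cE_1,\ldots,\cE_r$ indecomposable and distinct up to shift.
\end{thm}

\begin{proof}
Extending $K$ does not change the simple characters, so we may assume that $Q$ is split. By
Lemma~\ref{spread} below, for infinitely many $\ell$ there is a split system $\overline Q$ over
$\F_\ell$ such that $R_\nu(\overline Q)$ and $R_\nu(Q)$ have the same self-dual simple characters. Apply
Theorem~\ref{thmmodl} and Lemma~\ref{summands} to $\overline Q$. The equality of the bases follows
from~\eqref{monomial}.
\end{proof}

\section{Canonical bases}

\begin{thm}\label{thmcan}
Let $K$ be a field of characteristic zero and let $Q$ be a split system of parameters over $K$ whose
slopes are integral powers of a prime $p$. Then $\bB_\nu(K,Q)$ is the canonical basis of $\bff_\nu$
for every $\nu$.
\end{thm}

\begin{proof}
By Lemma~\ref{rescale} we may assume that $Q$ is defined over $\Q$. The basis does not change under
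field extension, so we may take $K=\Lambda=\Qlb$ with $\ell\neq p$. Choose a twisted quiver as in
Lemma~\ref{choose}.

Each $\pi_\bi$ is a projective morphism from a smooth variety. We use the decomposition theorem and
the relative hard Lefschetz theorem~\cite[5.4.5, 5.4.10, 5.3.8]{BBD}, in their equivariant form
obtained from finite-dimensional approximations to the Borel construction~\cite{BL}. They show that
$L_\bi$ is a direct sum of shifted simple equivariant perverse sheaves, and that for each such sheaf
$\mathcal I$ the multiplicities of $\mathcal I[n]$ and $\mathcal I[-n]$ in $L_\bi$ agree.

By the Krull--Schmidt property, every $\cE_s$ of Lemma~\ref{summands} is therefore of the form
$\mathcal I_s[n_s]$ with $\mathcal I_s$ simple perverse. Choose $\bi$ with $e(\bi)D_s\neq0$. The
multiplicities of the $\cE_s[n]$ in $L_\bi$ are symmetric in $n$ as well. A non-zero finitely
supported function on $\Z$ has at most one centre of symmetry, so $n_s=0$.

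Thus $\Ext^n_G(\cE_s,\cE_s)$ vanishes for $n<0$ and is one-dimensional for $n=0$. By
Lemma~\ref{summands} and Theorem~\ref{categ}(3),
\[([P_s],[P_s])\in1+z\N[[z]].\]
Since $[P_s]$ is bar invariant, Theorem~\ref{lusztig} shows that $[P_s]=\epsilon_sb_s$ with
$\epsilon_s=\pm1$ and $b_s$ in the canonical basis. The $[P_s]$ form a basis, so the $b_s$ are
distinct and exhaust the canonical basis of $\bff_\nu$.

By~\eqref{monomial} the coefficient of $b_s$ in $\theta_\bi$ is $\epsilon_s\gdim e(\bi)D_s$. It lies in
$\N[z^{\pm1}]$ by Theorem~\ref{lusztig}, and it is non-zero for a suitable $\bi$. Hence $\epsilon_s=1$.
\end{proof}

We conclude with a small case in which the parameters matter. The dependence on $Q$ in this
type is discussed in~\cite{Kas}.

\begin{ex}\label{example}
Let $I=\{0,1\}$ and $Q_{01}=(v-u)(v-tu)$ over a field $K$. Put $e=e(0,1,0,1)$ and
$R=R_{(2,2)}(Q)$. The four permutations fixing this word give elements $\tau_we$ of degrees
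$0,2,2,0$. By the basis theorem for quiver Hecke algebras~\cite[Section~3.2]{Rou1}, the degree zero
part of $eRe$ therefore has the basis $e$, $\psi=\tau_2\tau_1\tau_3\tau_2e$. On equal letters one has
$\tau_kf\tau_k=\partial_k(f)\tau_k$, so
\[\psi^2=\tau_2\tau_1\tau_3\,Q_{01}(x_2,x_3)\,\tau_1\tau_3\tau_2e
=\partial_1\partial_3\bigl(Q_{01}(x_2,x_3)\bigr)\psi=(1+t)\psi.\]
Hence $Re$ has two indecomposable summands if $t\neq-1$, and it is indecomposable if $t=-1$.

In the second case $Re$ has a non-zero nilpotent endomorphism of degree zero. So it cannot
correspond to a sum of shifted simple perverse sheaves, even when $K$ has characteristic zero. It is
realized instead by the Kronecker quiver with twists $(0,0)$ and $(1,0)$ and with coefficients in
$\F_\ell$, where $\ell$ divides $p+1$.
\end{ex}

\appendix
\section{A specialization lemma}

\begin{lem}\label{spread}
Let $Q$ be a split system of parameters over a field $K$ of characteristic zero, and fix $\nu$. For
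infinitely many primes $\ell$ there is a split system $\overline Q$ over $\F_\ell$, with the same
$m_{ij}$, such that $R_\nu(\overline Q)$ and $R_\nu(Q)$ have the same self-dual simple characters.
\end{lem}

\begin{proof}
Let $D_1,\ldots,D_r$ be the self-dual simple graded $R_\nu(Q)$-modules. They are finite-dimensional.
So after forgetting the grading they stay absolutely simple and pairwise non-isomorphic, and the map
$R_\nu(Q)\to\prod_s\End_K(D_s)$ is surjective.

Choose homogeneous bases of all the spaces $e(\bi)D_s$. Write each matrix unit of
$\prod_s\End_K(D_s)$ as the image of a $K$-linear combination of words in the generators. Let
$A\subseteq K$ be the subring generated by the coefficients of these combinations, by the matrix
entries of the generators on all $D_s$, and by the elements $c_{ij}^{\pm1}$ and $t_{ij,h}^{\pm1}$. It
is a finitely generated ring, and $Q$ is a split system over it. The $A$-spans $D_{s,A}$ of the chosen
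bases are graded modules over the quiver Hecke algebra over $A$, and this algebra maps onto
$\prod_s\End_A(D_{s,A})$.

Let $A\to\F_\ell$ be a ring homomorphism and let $\overline Q$ be the image of $Q$. Surjectivity
survives base change. So the $R_\nu(\overline Q)$-modules $D_{s,A}\otimes_A\F_\ell$ are absolutely
simple and pairwise non-isomorphic, even as ungraded modules. They have the characters of the $D_s$.
By Theorem~\ref{categ}(2) the number of self-dual simple modules is the rank of $\bff_\nu$ over any
field, so there are no others.

It remains to find such homomorphisms. By the Nullstellensatz, $A\otimes\Q$ has a quotient $K_0$ which
is a number field. The image of $A$ lies in $\mathcal O_{K_0}[1/N]$ for some $N$. Infinitely many primes
$\ell\nmid N$ split completely in $K_0$, and each of them gives a homomorphism $A\to\F_\ell$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBD} A. Beilinson, J. Bernstein, P. Deligne, Faisceaux pervers, \emph{Ast\'erisque} 100
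(1982), 5--171.

\bibitem{BC} R. Bennett-Tennenhaus, W. Crawley-Boevey, Semilinear clannish algebras,
\emph{Proc. London Math. Soc.} 129 (2024).

\bibitem{BL} J. Bernstein, V. Lunts, \emph{Equivariant sheaves and functors}, Lecture Notes in
Mathematics, Vol.~1578, Springer-Verlag, Berlin, 1994.

\bibitem{Bri} M. Brion, Equivariant Chow groups for torus actions, \emph{Transform. Groups} 2
(1997), 225--267.

\bibitem{CG} N. Chriss, V. Ginzburg, \emph{Representation theory and complex geometry},
Birkh\"auser, Boston, 1997.

\bibitem{Eli} B. Elias, Quantum Satake in type $A$: part I, arXiv:1403.5570,
\emph{J. Comb. Algebra} 1 (2017), 63--125.

\bibitem{KKP} S.-J. Kang, M. Kashiwara, E. Park, Geometric realization of
Khovanov--Lauda--Rouquier algebras associated with Borcherds--Cartan data,
\emph{Proc. London Math. Soc.} 107 (2013), 907--931.

\bibitem{Kas} M. Kashiwara, Notes on parameters of quiver Hecke algebras,
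\emph{Proc. Japan Acad. Ser. A} 88 (2012), 97--102.

\bibitem{KaL} D. Kazhdan, G. Lusztig, Proof of the Deligne--Langlands conjecture for Hecke algebras,
\emph{Invent. Math.} 87 (1987), 153--215.

\bibitem{KL1} M. Khovanov, A. Lauda, A diagrammatic approach to categorification of quantum groups I,
\emph{Represent. Theory} 13 (2009), 309--347.

\bibitem{KL2} M. Khovanov, A. Lauda, A diagrammatic approach to categorification of quantum groups II,
\emph{Trans. Amer. Math. Soc.} 363 (2011), 2685--2700.

\bibitem{Lus85} G. Lusztig, Equivariant $K$-theory and representations of Hecke algebras,
\emph{Proc. Amer. Math. Soc.} 94 (1985), 337--342.

\bibitem{Lus} G. Lusztig, \emph{Introduction to quantum groups}, Progress in Mathematics, Vol.~110,
Birkh\"auser, Boston, 1993.

\bibitem{Mak} R. Maksimau, Canonical basis, KLR algebras and parity sheaves, \emph{J. Algebra} 422
(2015), 563--610.

\bibitem{Rou1} R. Rouquier, 2-Kac--Moody algebras, preprint arXiv:0812.5023.

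\bibitem{Rou2} R. Rouquier, Quiver Hecke algebras and 2-Lie algebras, \emph{Algebra Colloq.} 19
(2012), 359--410.

\bibitem{Sau} J. Sauter, Generalized quiver Hecke algebras, preprint arXiv:1306.3892.

\bibitem{VV} M. Varagnolo, E. Vasserot, Canonical bases and KLR-algebras,
\emph{J. Reine Angew. Math.} 659 (2011), 67--100.

\bibitem{Web} B. Webster, Canonical bases and higher representation theory, \emph{Compos. Math.} 151
(2015), 121--166.

\end{thebibliography}

\end{document}
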